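\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Bm}{\mathbb{B}_{-}}
\newcommand{\e}{\varepsilon}

\title[The structure theorem for pseudo-effective tangent bundles]
{On the structure theorem for pseudo-effective tangent bundles:
a proof by a determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hosono--Iwai--Matsumura that a
projective manifold with pseudo-effective tangent bundle is a smooth family of
rationally connected manifolds over an \'etale quotient of an abelian variety.
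The main step, the nefness of a pseudo-effective vector bundle of degree zero,
follows by comparing the vanishing order of one determinant with its degree.
This replaces the arguments with stable sheaves or positive currents in
earlier proofs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Sec-1}

Semi-positivity of the tangent bundle forces a manifold to decompose into a
flat part and a part covered by rational curves. This was shown by
Howard--Smyth--Wu and Mok for semi-positive bisectional curvature
\cite{HSW81,Mok88}, and by Campana--Peternell and
Demailly--Peternell--Schneider for nef tangent bundles \cite{CP91,DPS94}.
Hosono--Iwai--Matsumura obtained such a decomposition when the tangent bundle
is only pseudo-effective (see Definition \ref{defi-psef}). The purpose of this
paper is to give a simpler proof of their result.

\begin{theo}[{\cite[Theorem 1.1]{HIM22}}]\label{theo-main}
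If the tangent bundle of a projective manifold $X$ is pseudo-effective, then
there is a surjective morphism $\phi\colon X\to Y$ with connected fibers onto
a projective manifold such that:
\begin{itemize}
\item[(1)] $\phi$ is smooth.
\item[(2)] Some finite \'etale cover of $Y$ is an abelian variety.
\item[(3)] Every fiber of $\phi$ is rationally connected.
\item[(4)] $T_F$ is pseudo-effective for every fiber $F$ not contained in the
non-nef locus $\Bm(T_X)$, and so for a very general fiber.
\end{itemize}
If, in addition, $T_X$ carries a positively curved singular hermitian metric,
then:
\begin{itemize}
\item[(5)] The sequence $0\to T_{X/Y}\to T_X\to\phi^*T_Y\to0$ splits.
\item[(6)] $\phi$ is a locally trivial holomorphic fiber bundle.
\end{itemize}
\end{theo}

The fibers in (4) are those called ``general'' in the proof in \cite{HIM22}
(see Remark \ref{rem-general}). The central difficulty of Theorem
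\ref{theo-main} lies in a flatness criterion, and (5) requires a splitting
criterion. We need only the following forms of them. Both statements are
known, and what we add is their short proofs.

\begin{theo}\label{theo-flat}
Let $A$ be a very ample line bundle on a projective manifold $X$ of dimension
$n$. A pseudo-effective vector bundle $E$ with $c_1(E)\cdot A^{n-1}\le0$ is
numerically flat, that is, $E$ is nef and $c_1(E)=0$ in $H^2(X,\mathbb R)$.
\end{theo}

\begin{theo}\label{theo-split}
Let $E$ be a vector bundle with a positively curved singular hermitian metric
on a compact complex manifold. Then every surjection $E\to Q$ onto a hermitian
flat vector bundle splits.
\end{theo}

In \cite{HIM22}, the flatness criterion is proved for reflexive sheaves (see
\cite[Section 6]{DPS01} and \cite{CCM21} for earlier versions). The proof uses
induction on the rank, stable subsheaves, restriction to surfaces, and the
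Hermitian--Einstein metrics of Bando--Siu \cite{BS94}. The more general
criteria of H\"oring--Peternell \cite[Theorem 1.8]{HP19} and
Cao--Deng--Matsumura \cite{CDM26} also pass through stability. The algebraic
criteria in \cite{FL22} and \cite[Theorem 0.2]{Lan26} assume a vanishing
second Chern number, or positivity outside codimension two. The K\"ahler
versions of Theorem \ref{theo-main} do not bypass this step, since \cite{MQ25}
invokes the projective case and \cite{MZ26} invokes \cite{CDM26}.

The argument closest to ours is that of Wu \cite{Wu22}, which also covers
K\"ahler manifolds. He constructs Segre currents, uses them to bound the
Lelong numbers of metrics on $\mathcal O_{\mathbb P(E)}(1)$, and concludes by
Demailly's regularization. We keep his principle that singularities on
$\mathbb P(E)$ are controlled by $c_1(E)$, but we need only a determinant to
implement it. Take $N=\operatorname{rank}\Sym^mE$ generically independent
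sections of $\Sym^mE\otimes A^b$ with $m\gg b$. Their determinant has degree
$O(bN)$. If $E$ were not nef, it would vanish at some point to order at least
a constant times $mN$, which is impossible.

The geometric plan, namely to extend the fibers of a maximal rationally
connected (MRC) fibration to a regular foliation, is taken from \cite{HIM22}.
We obtain the regularity first, from a single twisted $p$-form, so that
flatness is needed only for vector bundles. For (5) we write down a
retraction, in place of Raufi's curvature currents \cite{Rau15} and the
\v{C}ech computation of \cite{HIM22}. The duality theorem of \cite{BDPP13},
the Beauville--Bogomolov decomposition, and the structure theory of
numerically flat bundles are not used either. The substantial results that we
quote are listed in Subsection \ref{Sec-2-2}. They are classical, and the
original proof depends on them as well.

\section{Preliminaries}\label{Sec-2}

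\subsection{Pseudo-effective vector bundles}\label{Sec-2-1}

Manifolds are complex and connected, and $\mathbb P(E)$ parametrizes rank one
quotients of $E$. On a projective manifold $X$ of dimension $n$, we fix a very
ample line bundle $A$ and put $\deg E:=c_1(E)\cdot A^{n-1}$. The multiplicity
of a projective variety at a point is at most its degree. Hence a non-zero
section $\sigma$ of a line bundle $M$ satisfies
\begin{equation}\label{eq-bezout}
\ord_x\sigma\le\deg M\quad\text{for all }x\in X.
\end{equation}

\begin{defi}[{cf.\ \cite[Definition 2.2]{HIM22}}]\label{defi-psef}
A vector bundle $E$ on $X$ is \emph{weakly positive at $x$} if for each
integer $a>0$ there is an integer $b>0$ such that global sections generate
$\Sym^{ab}E\otimes A^b$ at $x$. The points where this fails form the
\emph{non-nef locus} $\Bm(E)$. We call $E$ \emph{pseudo-effective} if
$\Bm(E)\ne X$.
\end{defi}

This does not depend on $A$. It agrees with the metric formulation in
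\cite[Definition 2.1]{HIM22} by \cite[Theorem 1.3]{Iwa22}. Weak positivity at
$x$ passes to quotient bundles and to restrictions to submanifolds through
$x$. Since global generation is a Zariski open condition, the non-nef locus of
a pseudo-effective bundle lies in a countable union of proper subvarieties.

A singular hermitian metric $h$ on $E$ (see \cite{HPS18}) is \emph{positively
curved} if $\log|u|_{h^\vee}$ is plurisubharmonic (psh) for all local
holomorphic sections $u$ of $E^\vee$. We use only the following consequences:
$h^\vee$ is a finite semi-positive hermitian form on every fiber, it is
definite at some point, and the functions $|u|^2_{h^\vee}$ are psh.

Part (1) of the next lemma is a simple case of the results on tensor
operations in \cite[Section 2.3]{Vie95}. Part (2) corresponds to
\cite[Proposition 1.16]{DPS94} and \cite[Lemma 3.1]{HIM22}. One construction
proves both.

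\begin{lemm}\label{lemm-multi}
Let $\mu\colon E^{\otimes k}\to G$ be a morphism of vector bundles on $X$,
where $k\ge1$ and $E$ is pseudo-effective.
\begin{itemize}
\item[(1)] If $x\notin\Bm(E)$ and every vector of the fiber $G_x$ has the form
$\mu(v_1\otimes\dots\otimes v_k)$, then $G$ is weakly positive at $x$.
\item[(2)] If $G$ is a line bundle with $\deg G\le0$ and $\mu\not\equiv0$,
then $\mu$ vanishes nowhere.
\end{itemize}
\end{lemm}

\begin{proof}
Regard $\Sym^mE$ as the symmetric tensors in $E^{\otimes m}$. The composite
\[
\mu_m\colon(\Sym^mE)^{\otimes k}\subset(E^{\otimes m})^{\otimes k}
\cong(E^{\otimes k})^{\otimes m}
\xrightarrow{\ \mu^{\otimes m}\ }G^{\otimes m}\longrightarrow\Sym^mG
\]
sends $v_1^m\otimes\dots\otimes v_k^m$ to $\mu(v_1\otimes\dots\otimes v_k)^m$.

(1) Given $a$, choose $b$ such that $\Sym^mE\otimes A^b$ is generated at $x$,
where $m=akb$. For global sections $s_i$ of this bundle, consider
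\[
\sigma=\mu_m(s_1\otimes\dots\otimes s_k)\in H^0(X,\Sym^{akb}G\otimes A^{kb}).
\]
The values $\sigma(x)$ include all the powers $w^m$ with $w\in G_x$, and these
span $\Sym^mG_x$.

(2) Choose $x\notin\Bm(E)$ with $\mu(x)\neq0$. By the proof of (1), some
section $\sigma$ as above is non-zero. At a zero of $\mu$ it vanishes to order
at least $m$. If there is such a zero, then \eqref{eq-bezout} gives
$akb\le kb\deg A$, which is false for large $a$.
\end{proof}

\subsection{Classical results}\label{Sec-2-2}

We use the following theorems.

\begin{itemize}
\item[(A)] (\cite{Cam92,KMM92,GHS03}) A projective manifold $X$ has an
\emph{MRC fibration}. This is a rational map $f\colon X\dashrightarrow Z$ to a
non-uniruled projective manifold (possibly a point) which restricts to a
smooth proper morphism $X^\circ\to Z^\circ$ with rationally connected fibers
between dense Zariski open sets.

\item[(B)] (\cite[Section IV.3]{Kol96}, \cite[Chapter 4]{Deb01}) A limit of
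rationally connected subvarieties in a Chow variety has rationally chain
connected support. A rationally chain connected projective manifold is
rationally connected and simply connected.

\item[(C)] (Miyaoka--Mori \cite{MM86}) A projective manifold $Z$ is uniruled
if each point of a dense Zariski open set lies on an irreducible curve $C$
with $K_Z\cdot C<0$.

\item[(D)] (Reeb, see \cite[Chapter IV]{CL85}) A compact simply connected leaf
$F$ of a regular foliation has arbitrarily small neighborhoods diffeomorphic
to $F\times D$, where $D$ is a transversal ball and the sets $F\times\{t\}$
are leaves.

\item[(E)] (Yau \cite{Yau78} and Bieberbach, see \cite[Section IV.4]{Kob87})
Let $(Y,\omega)$ be a compact K\"ahler manifold of dimension $p\ge2$ with
$c_1(Y)=0$ in $H^2(Y,\mathbb R)$ and $c_2(Y)\cdot[\omega]^{p-2}\le0$. Then $Y$
has a flat K\"ahler metric, and a finite \'etale cover of $Y$ is a torus.
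(The number $c_2(Y)\cdot[\omega]^{p-2}$ is a positive multiple of the squared
$L^2$-norm of the curvature of the Ricci-flat metric in $[\omega]$.)
\end{itemize}

The following consequence of (B) and (D) is due to H\"oring
\cite[Corollary 2.11]{Hor07}. It is quoted in \cite{HIM22}, and we include a
proof for completeness.

\begin{lemm}\label{lemm-leaf}
In the notation of \textup{(A)}, suppose that $\Ker df\subset T_{X^\circ}$
extends to a subbundle $S\subset T_X$. Then $S=T_{X/Y}$ for a smooth morphism
$\phi\colon X\to Y$ onto a projective manifold, all of whose fibers are
rationally connected.
\end{lemm}

\begin{proof}
By continuity $S$ is integrable. Let $d$ be its rank. Given $x\in X$, take
points of $X^\circ$ tending to $x$, and let $F_j$ be the fibers of $f$ through
them. These are leaves of the same degree, so a subsequence converges to a
$d$-cycle. Its support $F$ contains $x$ and is connected. In a foliation chart
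$\Delta^d\times\Delta^{n-d}$, each $F_j$ is a union of plaques
$\Delta^d\times\{t\}$, and hence so is $F$. As $F$ is analytic of dimension
$d$, this union is locally finite. Thus $F$ is smooth and is the leaf through
$x$. By (B), it is rationally connected and simply connected.

By (D), the space of leaves $Y$ is Hausdorff, and holomorphic transversals
make it a compact complex manifold for which $\phi\colon X\to Y$ is a
submersion. For a K\"ahler form $\omega\in c_1(A)$, the fiber integral
$\phi_*(\omega^{d+1})$ is a K\"ahler form with integral class. Hence $Y$ is
projective by Kodaira's theorem.
\end{proof}

\section{Proof of the main results}\label{Sec-3}

\subsection{Numerical flatness}\label{Sec-3-1}

We prove Theorem \ref{theo-flat} after recalling a standard estimate: a
section must vanish to high order along a curve on which its line bundle is
very negative.

\begin{lemm}\label{lemm-curve}
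Let $\Gamma$ be an irreducible curve in a projective manifold $P$. There is an
integer $c>0$ such that every non-zero section $s$ of every line bundle $M$ on
$P$ satisfies
\[
\ord_\xi s\ge-(M\cdot\Gamma)/c\quad\text{for all }\xi\in\Gamma.
\]
\end{lemm}

\begin{proof}
Choose an ample line bundle $H$ with $T_P\otimes H$ globally generated, and
put $c:=H\cdot\Gamma$. Let $k:=\min_{\xi\in\Gamma}\ord_\xi s$. The derivatives
of $s$ of order less than $k$ vanish along $\Gamma$. Hence its Taylor terms of
degree $k$ define a non-zero section of $(\Sym^k\Omega_P\otimes M)|_\Gamma$.
Evaluating this on the $k$-th power of a general section of $T_P\otimes H$, we
get a non-zero section of $(M\otimes H^k)|_\Gamma$. Therefore
$M\cdot\Gamma+kc\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-flat}]
Let $r$ be the rank of $E$, let $\pi\colon\mathbb P(E)\to X$ be the
projection, and put $\zeta:=c_1(\mathcal O_{\mathbb P(E)}(1))$. Suppose that
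$E$ is not nef, so that $\zeta\cdot\Gamma\le-1$ for some irreducible curve
$\Gamma\subset\mathbb P(E)$. Fix $\xi\in\Gamma$, and put $x:=\pi(\xi)$ and
$\e:=1/(2c)$, where $c$ is given by Lemma \ref{lemm-curve}.

Let $a>2\,\pi^*A\cdot\Gamma$ be an integer. By pseudo-effectivity, there are
$b>0$ and sections
\[
s_1,\dots,s_N\in H^0(X,\Sym^mE\otimes A^b),\qquad
m:=ab,\quad N:=\binom{m+r-1}{r-1},
\]
which form a basis at some point. Then $\delta:=s_1\wedge\dots\wedge s_N$ is a
non-zero section of $\det(\Sym^mE\otimes A^b)$, and \eqref{eq-bezout} gives
\begin{equation}\label{eq-upper}
\ord_x\delta\le N\Big(\frac mr\deg E+b\deg A\Big)\le Nb\deg A.
\end{equation}

For a lower bound, regard the $s_j$ as sections of
$\mathcal O_{\mathbb P(E)}(m)\otimes\pi^*A^b$. This line bundle has degree at
most $-m/2$ on $\Gamma$. By Lemma \ref{lemm-curve}, each $s_j$ vanishes at
$\xi$ to order at least $k:=\lceil\e m\rceil$, where $1\le k\le m$.
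Choose a frame $e_1,\dots,e_r$ of $E$ near $x$ such that $w_i:=e_i/e_r$
$(i<r)$ are fiber coordinates centered at $\xi$, and trivialize $A$ near $x$.
Near $\xi$, the section $s_j$ is then given by the function
\[
\sum_{|\alpha|\le m}s_{\alpha j}(z)\,w^\alpha
\qquad(z\in X,\ \alpha\in\mathbb Z_{\ge0}^{r-1}),
\]
where the $s_{\alpha j}$ are its coefficients in the monomial frame of
$\Sym^mE$. It follows that $\ord_xs_{\alpha j}\ge k-|\alpha|$ for all $\alpha$
and $j$. Since $\delta=\det(s_{\alpha j})$, adding these bounds over the rows
yields
\begin{equation}\label{eq-lower}
\ord_x\delta\ge\sum_{|\alpha|<k}(k-|\alpha|)=\binom{k+r-1}{r}
\ge\e^r\binom{m+r-1}{r}=\frac{\e^r}{r}\,Nm.
\end{equation}
Here the sum counts the monomials of degree less than $k$ in $r$ variables,
and the second inequality holds because $k+i\ge\e(m+i)$ for $i\ge0$.

By \eqref{eq-upper} and \eqref{eq-lower}, we have $a\le r\e^{-r}\deg A$. This
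is absurd, as $\e$ is independent of $a$ and $a$ can be arbitrarily large.
Hence $E$ is nef.

In particular $\det E$ is nef. Any irreducible curve $C\subset X$ is a
component of a curve cut out by $n-1$ members of $|A^l|$ for some $l>0$. Thus
$0\le\det E\cdot C\le l^{n-1}\deg E\le0$, and so $c_1(E)=0$.
\end{proof}

\subsection{Splitting of flat quotients}\label{Sec-3-2}

The point of Theorem \ref{theo-split} is that certain coefficients of the
metric are holomorphic. This observation is due to Hosono
\cite[Proposition 5.2]{Hos17}. We derive it from a difference quotient.

\begin{proof}[Proof of Theorem \ref{theo-split}]
Regard $Q^\vee$ as a subbundle of $E^\vee$. It has local holomorphic frames
$\eta_1,\dots,\eta_p$ whose transition matrices are constant and unitary.
Below, $\langle\cdot,\cdot\rangle$ and $|\cdot|$ refer to the singular metric
on $E^\vee$, which we take to be linear in the first variable.

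The function $\sum_i|\eta_i|^2$ is globally defined and psh, so it is
constant. Each summand is psh, and therefore pluriharmonic. Hence, for a local
holomorphic section $u$ of $E^\vee$ and $t>0$, the function
\[
\frac{|\eta_i+tu|^2-|\eta_i|^2}{t}
=2\operatorname{Re}\langle u,\eta_i\rangle+t|u|^2
\]
is psh. So is its decreasing limit $2\operatorname{Re}\langle u,\eta_i\rangle$
as $t\downarrow0$. Applying this to $\pm u$ and $\pm\sqrt{-1}\,u$, we find
that $g:=\langle u,\eta_i\rangle$ is pluriharmonic, and in particular smooth.
The same holds for $zg=\langle zu,\eta_i\rangle$, where $z$ is a coordinate
function. Then $0=\partial\bar\partial(zg)=dz\wedge\bar\partial g$, so $g$ is
holomorphic.

Consequently
\[
\rho\colon E^\vee\to Q^\vee,\qquad
\rho(u):=\sum_i\langle u,\eta_i\rangle\,\eta_i
\]
is holomorphic, and it is globally defined because the transition matrices are
unitary. The determinant $\det(\langle\eta_j,\eta_i\rangle)$ of
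$\rho|_{Q^\vee}$ is a global holomorphic function, hence a constant. It is
non-zero because the metric is definite at some point. Thus
$(\rho|_{Q^\vee})^{-1}\circ\rho$ is a retraction of $E^\vee$ onto $Q^\vee$,
and its dual splits $E\to Q$.
\end{proof}

\subsection{The structure theorem}\label{Sec-3-3}

We now apply these results to the tangent bundle.

\begin{proof}[Proof of Theorem \ref{theo-main}]
Take $f\colon X\dashrightarrow Z$ as in (A), and put $p:=\dim Z$. If $p=0$,
the constant map has all the required properties. We assume $p\ge1$.

\smallskip
(1) and (3). The map $f$ is defined outside a set of codimension at least two.
Hence $f^*K_Z$ extends to a line bundle $L$ on $X$, and the pull-back of forms
extends to a non-zero morphism $\theta\colon L\to\Omega_X^p$. A general curve
$C$ cut out by $n-1$ members of $|A|$ avoids the indeterminacy locus, so
$\deg L=K_Z\cdot f_*C$. The images of these curves cover a dense open subset
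of $Z$, which is not uniruled. Thus $\deg L\ge0$ by (C).

By Lemma \ref{lemm-multi} (2), applied to the induced morphism
$T_X^{\otimes p}\to L^\vee$, the form $\theta$ has no zeros. The line
$\theta(L_x)\subset\Lambda^p\Omega_{X,x}$ is spanned by a decomposable form
for $x\in X^\circ$. The same then holds for all $x$, since the Grassmannian is
closed in its Pl\"ucker embedding. So the kernel of $\theta$ under contraction
is a subbundle $S\subset T_X$ of corank $p$ which extends $\Ker df$, and
$\det(T_X/S)\cong L^\vee$. Lemma \ref{lemm-leaf} now gives $\phi\colon X\to Y$
with the properties (1) and (3).

\smallskip
(2) The quotient $\phi^*T_Y=T_X/S$ is pseudo-effective of degree
$-\deg L\le0$. It is therefore numerically flat by Theorem \ref{theo-flat}.
As $\phi$ is surjective, $T_Y$ is nef and $c_1(Y)=0$. If $p=1$, then $Y$ is an
elliptic curve. If $p\ge2$, let $H$ be ample on $Y$, and let $\zeta$ be the
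tautological class of $\pi\colon\mathbb P(T_Y)\to Y$. Since $\zeta$ is nef,
\[
0\le\zeta^{p+1}\cdot\pi^*H^{p-2}=\big(c_1(Y)^2-c_2(Y)\big)\cdot H^{p-2}
=-c_2(Y)\cdot H^{p-2},
\]
and (E) applies. In both cases $Y$ has a flat K\"ahler metric and a finite
\'etale cover by a torus. This torus is projective because $Y$ is.

\smallskip
(4) Let $F=\phi^{-1}(y)$ contain a point $x\notin\Bm(T_X)$, so that $T_X|_F$
is weakly positive at $x$. A non-zero element of $\Lambda^p\Omega_{Y,y}$ pulls
back to an alternating $p$-form $\tau$ on $T_X|_F$. As in \cite{HIM22}, we
contract with it:
\[
\mu\colon(T_X|_F)^{\otimes(p+1)}\to T_F,\qquad
\mu(v_0\otimes\dots\otimes v_p):=
\sum_{i=0}^p(-1)^i\,\tau(v_0,\dots,\widehat{v_i},\dots,v_p)\,v_i.
\]
The values lie in $T_F$ because $d\phi\circ\mu$ factors through
$\Lambda^{p+1}T_{Y,y}=0$. If $v_0\in T_{F,x}$ and $\tau(v_1,\dots,v_p)=1$,
then $\mu(v_0\otimes\dots\otimes v_p)=v_0$. Hence $T_F$ is weakly positive at
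$x$ by Lemma \ref{lemm-multi} (1).

Finally, $\Bm(T_X)$ lies in a countable union of proper subvarieties. An
irreducible fiber contained in this union lies in one of them. So all the
fibers contained in $\Bm(T_X)$ lie over a countable union of proper
subvarieties of $Y$.

\smallskip
(5) The flat K\"ahler metric found in (2) makes $\phi^*T_Y$ hermitian flat.
Thus $T_X\to\phi^*T_Y$ splits by Theorem \ref{theo-split}.

\smallskip
(6) We use Ehresmann's argument. Take coordinates $t_1,\dots,t_p$ centered at
$y\in Y$, and use (5) to lift $\partial/\partial t_i$ to holomorphic vector
fields $V_i$ near $F=\phi^{-1}(y)$. Since $\phi$ is proper, their flows exist
near $F$ for a uniform small time. For a small polydisc $\Delta^p$, the map
\[
\Delta^p\times F\to\phi^{-1}(\Delta^p),\qquad
(t,x)\mapsto\exp(t_1V_1)\circ\dots\circ\exp(t_pV_p)(x)
\]
is an isomorphism over $\Delta^p$, whose inverse is obtained by running the
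flows backwards. As $Y$ is connected, all the fibers are isomorphic.
\end{proof}

\begin{rem}\label{rem-general}
In \cite[Theorem 1.1]{HIM22}, conclusion (4) is stated for a ``general''
fiber. The proof there treats the fibers not contained in the image of the
non-nef locus of $\mathcal O_{\mathbb P(T_X)}(1)$. This image is $\Bm(T_X)$
(see \cite[Section 3]{BKK15}), so they are exactly the fibers in Theorem
\ref{theo-main} (4). The set $\Bm(T_X)$ is a priori only a countable union of
subvarieties, and the later statements in \cite{MQ25,MZ26} say ``very
general''. Our statement gives a Zariski open set of fibers whenever
$\Bm(T_X)$ is not Zariski dense, and it gives all the fibers under the
hypothesis of (5) and (6). We make no claim of Zariski openness in other
cases.
\end{rem}

\end{document}
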